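\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\Gnd}{G_{n,\bd}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{claim}{section}

\title{Hamiltonicity of Balanced Random Graphs with a Fixed Degree Sequence: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gnd$ be a uniformly random graph with degree sequence $\bd$. Johansson proved that if $\bd$ has minimum degree at least $k+2$ and is sparse, light-tailed, linearly unbounded and strongly $k$-balanced, then with high probability $\Gnd$ has a $k$-factor, and a Hamilton cycle when $k=2$. We give a short proof in which a single switching of two edges replaces his rerandomization procedure. The proof yields a connected $k$-factor for every $k\ge 2$, so that one argument covers both statements. It also shows that linear unboundedness is unnecessary, as Johansson conjectured.
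\end{abstract}

\section{Introduction}

For each $n$ let $\bd=(d_1\ge\dots\ge d_n)$ be a graphical sequence, and let $\Gnd$ be uniformly distributed over the simple graphs on $V=\{v_1,\dots,v_n\}$ in which $v_i$ has degree $d_i$. We ask when $\Gnd$ has a Hamilton cycle whp\footnote{{\em With high probability}, that is, with probability tending to $1$ as $n\to\infty$.}. Frieze's bibliography \cite{Frieze} describes the history of this question and its relatives.

For regular sequences of fixed degree at least $3$, Hamiltonicity was proved by Robinson and Wormald \cite{RW}, after earlier results for large degree such as that of Fenner and Frieze \cite{FF}. Cooper, Frieze and Krivelevich \cite{CFK} treated a class of irregular sequences with large average degree. In the related model of a random graph with $cn$ edges conditioned on having minimum degree at least $4$, Anastos \cite{Anastos} proved Hamiltonicity for every $c>2$.

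For general sequences no bound on the minimum degree suffices, since the vertices of low degree may have most of their edges going to a much smaller set. Johansson \cite{Johansson} measured this obstruction as follows. Write $d(A)$ for the sum of the degrees in $A$, and $e(A,B)$ for the number of edges joining two disjoint sets $A$ and $B$. Put
$$
\beta_k(A,B)=e(A,B)+k(|A|-|B|)-d(A).
$$
A graph with a $k$-factor has $\beta_k(A,B)\le 0$ for all disjoint $A,B$. Johansson showed that for $\Gnd$ this condition, with some room to spare, is also sufficient. Our purpose is to give a short proof of his theorem.

\subsection{Main result}

Let $m=\frac12\sum_i d_i$ and $D(u)=d_1+\dots+d_u$. The following terms are from \cite{Johansson}. Constants never depend on $n$.

\begin{definition}
The sequence $\bd$ is
\begin{enumerate}[(a)]
\item {\em sparse} if $m=O(n)$;
\item {\em linearly unbounded} if, for each fixed $j$, there are $\Omega(n)$ vertices of degree at least $j$;
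\item {\em light-tailed} if $d_1\le n^{1/6}$ and, for some constants $C>0$ and $1/2<\alpha<1$,
\begin{equation}\label{eq:tail}
D(u)\le Cn\left(\frac un\right)^{\alpha}\qquad(1\le u\le n);
\end{equation}
\item {\em strongly $k$-balanced} if, for some constant $\theta>0$, whp $\Gnd$ satisfies
\begin{equation}\label{eq:balance}
\beta_k(A,B)\le-\theta|A|\qquad\text{for all disjoint }A,B\subseteq V.
\end{equation}
\end{enumerate}
\end{definition}

As in \cite{Johansson}, statements about $k$-factors refer to those $n$ for which $kn$ is even.

\begin{theorem}[Johansson \cite{Johansson}]\label{thm:J}
Let $\bd$ be sparse, linearly unbounded and light-tailed, with minimum degree $\delta\ge4$.
\begin{enumerate}[(i)]
\item If $\bd$ is strongly $2$-balanced, then whp $\Gnd$ has a Hamilton cycle.
\item If $2\le k\le\delta-2$ and $\bd$ is strongly $k$-balanced, then whp $\Gnd$ has a $k$-factor.
\end{enumerate}
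\end{theorem}

A Hamilton cycle is the same thing as a connected $2$-factor. Both parts of Theorem~\ref{thm:J} are therefore contained in the statement that we prove.

\begin{theorem}\label{thm:main}
Fix $k\ge2$. Let $\bd$ have minimum degree at least $k+2$, satisfy \eqref{eq:tail}, and be strongly $k$-balanced. Then whp $\Gnd$ has a connected $k$-factor.
\end{theorem}

Theorem~\ref{thm:main} does not assume linear unboundedness, which confirms a conjecture from the concluding section of \cite{Johansson}. No result of \cite{Johansson} is used. Apart from Euler tours and the max-flow min-cut theorem, we quote only the standard facts on the configuration model stated in Section~\ref{sec:sparseproof}.

\subsection{Proof outline}

Let $\lambda(H)$ be the number of edges that must be added to $H$ to create a connected $k$-factor. We draw $s=o(n)$ random edges of $\Gnd$ and delete them one at a time, skipping any that lies close to an earlier one. Balance implies that $\lambda$ is still $o(s)$ at the end. So at a typical step, deleting the next two edges is unlikely to increase $\lambda$.

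On the other hand, if $\lambda>0$ at that step, then rotations give $\Omega(n^2)$ pairs of edges $xx',yy'$ whose replacement by $xy,x'y'$ decreases $\lambda$. In the switched graph, deleting the two new edges does increase $\lambda$. Switching preserves degrees, and hence probabilities, so $\lambda>0$ must be unlikely too.

This comparison replaces the longest part of \cite{Johansson}, which shows that suitably deleted edges can be sprinkled back almost uniformly. We never need the conditional law of the deleted edges. Working with $\lambda$ also merges the three stages of \cite{Johansson} (finding a $2$-factor, connecting the graph, joining the cycles) into one.

Several ingredients are known. Rotations are due to P\'osa \cite{Posa}. Edge counts on their endpoints and pivots appear in work of Frieze and Pittel \cite{FP}, Johansson \cite{Johansson} and Anastos \cite{Anastos}, and our count follows the latter two. Anastos also rotates paths that contain artificial edges, and bounds their number using the number of disjoint cycles. For $k=2$, $\lambda$ is the Hamiltonian completion number; see \cite{AK}. Switchings are a standard tool for graphs with given degrees \cite{McKay}, and double counting with deleted edges is in the spirit of the colouring argument of Fenner and Frieze \cite{FF}.

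Sections~\ref{sec:properties}--\ref{sec:switching} set out the ingredients and Section~\ref{sec:main} combines them. Three proofs are deferred to Sections~\ref{sec:balanceproof}--\ref{sec:sparseproof}.

\section{Sparsity, frames and balance}\label{sec:properties}

From now on $k$ and $\bd$ are as in Theorem~\ref{thm:main}. The degree bound and \eqref{eq:tail} give $2n\le m\le Cn/2$.

\subsection{Sparsity}

Let $\eta=1/(4k+4)$. Call a graph on $V$ {\em $\gamma$-sparse} if every nonempty set $U$ of at most $\gamma n$ vertices spans fewer than $(1+\eta)|U|$ edges. Let $\nu(G)$ be the largest number of vertex-disjoint cycles in $G$.

\begin{lemma}\label{lem:sparse}
For some constant $\gamma>0$, whp $\Gnd$ is $\gamma$-sparse and $\nu(\Gnd)\le 2n/\ln^{1/2}n$.
\end{lemma}

\noindent This is a first moment calculation, given in Section~\ref{sec:sparseproof}.

\subsection{Frames}

A {\em frame} is a connected $k$-regular multigraph on $V$. Loops are allowed and add $2$ to the degree. We regard multigraphs as multisets of edges, so that $|K\setminus H|$ is counted with multiplicity, and define
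$$
\lambda(H)=\min\{|K\setminus H| : K\text{ is a frame}\}.
$$
Deleting edges from $H$ cannot decrease $\lambda(H)$. A simple graph $H$ has $\lambda(H)=0$ exactly when it has a connected $k$-factor.

\subsection{Balance}

Balance enters only through the next statement, proved in Section~\ref{sec:balanceproof}.

\begin{proposition}\label{prop:balance}
Let $G$ be a $\gamma$-sparse graph with minimum degree at least $k+2$ that satisfies \eqref{eq:balance}. If $R\subseteq G$ is a matching with $|R|\le\theta\gamma n/4$, then $\lambda(G-R)\le2\nu(G)$.
\end{proposition}

\section{Targets}\label{sec:targets}

Adapting a term from \cite{Johansson}, we call an ordered pair $(xx',yy')$ of oriented edges of $H$ a {\em target} of $H$ if
$$
\lambda(H-xx'-yy'+xy)<\lambda(H).
$$
The {\em distance} between two edges of $G$ is the least distance in $G$ from an end of one to an end of the other. A set of edges is {\em scattered} if any two of them are at distance at least $5$. In particular, a scattered set is a matching.

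\begin{lemma}\label{lem:targets}
Let $G$ be a $\gamma$-sparse graph with minimum degree at least $k+2$, let $R\subseteq G$ be scattered, and let $H=G-R$. If $\lambda(H)>0$, then $H$ has at least $(\gamma n/(k+1))^2$ targets.
\end{lemma}

\noindent The proof is in Section~\ref{sec:targetproof}.

\section{Switching}\label{sec:switching}

Let $G=\Gnd$ and $s=\lceil n/\ln^{1/4}n\rceil$. Given $G$, choose $e_1,\dots,e_s$ independently and uniformly from its $2m$ oriented edges. Call $e_i$ {\em fresh} if its distance in $G$ from each of $e_1,\dots,e_{i-1}$ is at least $5$. The fresh edges form a scattered set. Define
$$
H_t=G-\{e_i : i\le t,\ e_i\text{ is fresh}\},\qquad 0\le t\le s.
$$

\begin{lemma}\label{lem:fresh}
Uniformly in $i\le s$, the edge $e_i$ is fresh with probability $1-o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, a set of $o(n)$ vertices has degree sum $o(n)$, and so has $o(n)$ neighbours. Apply this repeatedly, starting with the at most $2s$ ends of $e_1,\dots,e_{i-1}$. The set $Y$ of vertices within distance $4$ of these ends has $d(Y)=o(n)$, with a bound that depends only on $n$, $C$ and $\alpha$. So $e_i$ meets $Y$ with probability at most $d(Y)/m=o(1)$.
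\end{proof}

The following inequality is the main step.

\begin{proposition}\label{prop:switch}
Uniformly in $0\le t\le s-2$,
$$
\Prob{(e_{t+1},e_{t+2})\text{ is a target of }H_t}\le\Prob{\lambda(H_{t+2})>\lambda(H_t)}+o(1).
$$
\end{proposition}

\begin{proof}
The tuple $(G,e_1,\dots,e_{t+2})$ is uniformly distributed on the set $\Omega$ of its possible values. Let $\Omega^*\subseteq\Omega$ consist of the tuples in which $e_{t+1}$ and $e_{t+2}$ are both fresh. For $\omega=(G,e_1,\dots,e_t,xx',yy')\in\Omega^*$ put
$$
\sigma(\omega)=(G',e_1,\dots,e_t,xy,x'y'),\qquad G'=G-xx'-yy'+xy+x'y'.
$$
By freshness, $x,x',y,y'$ are distinct, neither $xy$ nor $x'y'$ is in $G$, and none of $e_1,\dots,e_t$ has been removed. Thus $G'$ is a simple graph with degree sequence $\bd$, and $\sigma(\omega)\in\Omega$. Applying the same formula to $\sigma(\omega)$ returns $\omega$, so $\sigma$ is injective.

The graphs $G$ and $G'$ differ only in edges among $x,x',y,y'$, and these vertices are at distance at least $5$ from $e_1,\dots,e_t$. Hence the same edges among $e_1,\dots,e_t$ are fresh in $\omega$ and in $\sigma(\omega)$. Write $H'_i$ for the graphs defined by $\sigma(\omega)$. If $\sigma(\omega)\in\Omega^*$, then
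$$
H'_t=H_t-xx'-yy'+xy+x'y',\qquad H'_{t+2}=H_t-xx'-yy'.
$$
If moreover $(xx',yy')$ is a target of $H_t$, it follows that
$$
\lambda(H'_t)<\lambda(H_t)\le\lambda(H'_{t+2}).
$$
So, after discarding the at most $2|\Omega\setminus\Omega^*|$ tuples $\omega$ with $\omega\notin\Omega^*$ or $\sigma(\omega)\notin\Omega^*$, the map $\sigma$ injects the event on the left of the proposition into the event on the right. Lemma~\ref{lem:fresh} gives $|\Omega\setminus\Omega^*|=o(|\Omega|)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\NN$ be the event that $G=\Gnd$ satisfies \eqref{eq:balance} and the conclusions of Lemma~\ref{lem:sparse}. It holds whp. On $\NN$, for large $n$, Proposition~\ref{prop:balance} gives
$$
0\le\lambda(H_0)\le\lambda(H_1)\le\dots\le\lambda(H_s)\le 4n/\ln^{1/2}n.
$$
These are integers, so at most $8n/\ln^{1/2}n=o(s)$ indices $t$ have $\lambda(H_{t+2})>\lambda(H_t)$. Averaging over $0\le t\le s-2$, we find a deterministic $t=t(n)$ with
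\begin{equation}\label{eq:quiet}
\Prob{\lambda(H_{t+2})>\lambda(H_t)}=o(1).
\end{equation}

If $\NN$ holds and $\lambda(G)>0$, then $\lambda(H_t)>0$, and Lemma~\ref{lem:targets} applies to $H_t$. Given $G,e_1,\dots,e_t$, the pair $(e_{t+1},e_{t+2})$ is uniform over $4m^2\le C^2n^2$ possibilities. Therefore
$$
\left(\frac{\gamma}{C(k+1)}\right)^2\Prob{\NN\text{ and }\lambda(G)>0}\le\Prob{(e_{t+1},e_{t+2})\text{ is a target of }H_t}.
$$
The right side is $o(1)$ by Proposition~\ref{prop:switch} and \eqref{eq:quiet}. Hence $\lambda(G)=0$ whp. \qed

\section{Proof of Proposition~\ref{prop:balance}}\label{sec:balanceproof}

Let $H=G-R$, which has minimum degree at least $k+1$, and let $\nu=\nu(G)$. In this section $d$, $e$ and $\beta_k$ refer to $H$.

\begin{claim}\label{cl:balanced}
$\beta_k(A,B)\le0$ for all disjoint $A,B$.
\end{claim}

\begin{proof}
Suppose that
$$
\beta_k(A,B)=\sum_{a\in A}\bigl(k-d(a)+e(\{a\},B)\bigr)-k|B|>0,
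$$
with $A$ minimal. Each summand is at most $k$, so $|B|<|A|$. Deleting $R$ raises $\beta_k(A,B)$ by at most $2|R|\le\theta\gamma n/2$, so \eqref{eq:balance} forces $|A|<\gamma n/2$. Thus $0<|A\cup B|<\gamma n$.

By minimality each summand is positive, whence $e(A,B)\ge2|A|$. Also, $\beta_k(A,B)>0$ gives
$$
e(A,B)>d(A)-k|A|+k|B|\ge|A|+2|B|.
$$
Adding the first bound to twice the second yields $3e(A,B)>4|A\cup B|$, contrary to sparsity.
\end{proof}

The next claim is the classical half-integral rounding argument of matching theory; see \cite{LP} for background.

\begin{claim}\label{cl:near}
$H$ has a spanning subgraph $F$ in which at most $\nu$ vertices have degree $k-1$ and all others have degree $k$.
\end{claim}

\begin{proof}
Form a network with two copies $v^+,v^-$ of each vertex $v$. There are arcs of capacity $k$ from the source to each $v^+$ and from each $v^-$ to the sink. Each edge $uv\in H$ gives arcs $u^+v^-$ and $v^+u^-$ of capacity $1$.

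Let $p(X,Y)$ count the ordered adjacent pairs in $X\times Y$. For arbitrary $X,Y\subseteq V$, the cut with $X^+\cup Y^-$ on the source side has capacity
$$
kn-k(|X|-|Y|)+p(X,V\setminus Y).
$$
With $A=X\setminus Y$ and $B=Y\setminus X$ we have $|X|-|Y|=|A|-|B|$ and
$$
p(X,V\setminus Y)\ge p(A,V\setminus Y)+p(X\cap Y,A)=d(A)-e(A,B).
$$
So the capacity is at least $kn-\beta_k(A,B)\ge kn$, and there is an integral flow of value $kn$. Give each edge of $H$ the average of the flows on its two arcs. These weights lie in $\{0,\frac12,1\}$ and sum to $k$ at every vertex.

The edges of weight $\frac12$ form a graph with even degrees. It has at most $\nu$ nontrivial components, since each contains a cycle. Along an Euler tour of each, round the weights alternately down and up, starting with down. The sum at each vertex is unchanged, except that it drops by $1$ at the start of a tour of odd length. Let $F$ consist of the edges that now have weight $1$.
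\end{proof}

Since $kn$ is even, the vertices of degree $k-1$ in $F$ can be paired by at most $\nu/2$ new edges, giving a $k$-regular multigraph. Each of its components contains a cycle, possibly of length $2$, which either lies in $F$ or uses a new edge. So there are at most $3\nu/2$ components. Choose an edge $a_ib_i$ on a cycle in the $i$th component, and replace these edges by the edges $b_ia_{i+1}$, with indices taken cyclically. The result is a frame with at most $\nu/2+3\nu/2$ edges outside $H$. \qed

\section{Proof of Lemma~\ref{lem:targets}}\label{sec:targetproof}

Write $\lambda=\lambda(H)$. Call a multigraph $P$ an {\em $(x,y)$-opening} if $P+xy$ is a frame and $|P\setminus H|=\lambda-1$. The definition is symmetric in $x$ and $y$, and allows $x=y$. Openings exist: take a frame $K$ with $|K\setminus H|=\lambda$ and delete an edge of $K\setminus H$. For $k=2$ an opening is a Hamilton path of the complete graph, and the next claim is P\'osa's rotation.

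\begin{claim}\label{cl:rotate}
Let $P$ be an $(x,y)$-opening and let $xv$ be an edge of $H$ not in $P$. Then there is an edge $vw$ of both $P$ and $H$, with $w\ne x$, such that $P+xv-vw$ is a $(w,y)$-opening.
\end{claim}

\begin{proof}
Since $|(P+xv)\setminus H|=\lambda-1$, the multigraph $P+xv$ is not a frame, so $v\ne y$. Let $Q$ be a shortest path from $v$ to $\{x,y\}$ in the frame $P+xy$. It lies in $P$. If $Q$ ends at $x$, let $vw$ be its first edge. Otherwise let $vw$ be an edge of $P$ at $v$ that is not on $Q$, which exists as $v$ has degree $k\ge2$ in $P$. We have $w\ne x$ because $xv\notin P$.

Put $P'=P+xv-vw$. Then $P'+wy$ is $k$-regular. It contains $xv$, $wy$, and either a path from $w$ to $x$ or a path from $v$ to $y$. Thus $x,v,w,y$ lie in one component. It also contains every edge of $P+xy$ other than $xy$ and $vw$, so it is connected, and is a frame. Consequently
$$
\lambda-1\le|P'\setminus H|\le|(P+xv)\setminus H|=\lambda-1.
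$$
Equality shows both that $P'$ is an opening and that $vw\in H$.
\end{proof}

We call this step a {\em rotation} with {\em pivot} $v$, moving the {\em end} from $x$ to $w$.

\begin{claim}\label{cl:ends}
If an $(x_0,y)$-opening $P_0$ exists, then an $(x,y)$-opening exists for more than $\gamma n/(k+1)$ vertices $x$.
\end{claim}

\begin{proof}
Consider all sequences of rotations that start from $P_0$ and keep $y$ fixed. Let $S$ be the set of ends that occur, including $x_0$, and let $U$ consist of $S$ and all pivots.

Suppose $v\in U\setminus S$. In a sequence that uses $v$ as a pivot, the edges at $v$ are unchanged until its first such use. That rotation therefore deletes an edge of $P_0$ joining $v$ to $S$. As $P_0$ has maximum degree at most $k$,
\begin{equation}\label{eq:US}
|U|\le(k+1)|S|.
\end{equation}

We now bound the degrees in $G[U]$. Every pivot has two distinct neighbours in $S$. Each $x\in S$ has degree at most $k-1$ in an opening with end $x$, so by Claim~\ref{cl:rotate} at least $d_H(x)-k+1$ of its neighbours in $H$ are pivots. This number is at least $2$, and at least $3$ unless $x$ lies on an edge of $R$. Hence $G[U]$ has minimum degree at least $2$.

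Let $S_2$ be the set of $x\in S$ with degree exactly $2$ in $G[U]$. Each $x\in S_2$ lies on an edge of $R$ whose other end is outside $U$. Distinct vertices of $S_2$ thus lie on distinct edges of $R$, and are at distance at least $5$. One rotation moves each $x\in S_2$ to a different vertex of $S$ within distance $2$ of $x$. The vertices so obtained are distinct and lie outside $S_2$, so $|S\setminus S_2|\ge|S|/2$. By \eqref{eq:US}, the degree sum of $G[U]$ is at least
$$
2|U|+\frac{|S|}2\ge2(1+\eta)|U|.
$$
Sparsity gives $|U|>\gamma n$, and the claim follows from \eqref{eq:US}.
\end{proof}

Apply Claim~\ref{cl:ends} to any opening. Then apply it to each of the resulting openings, with the roles of the two ends exchanged. This gives at least $(\gamma n/(k+1))^2$ ordered pairs $(x,y)$ for which an $(x,y)$-opening $P$ exists. For each pair choose edges $xx'$ and $yy'$ of $H$ that are not in $P$, as we may since $H$ has minimum degree greater than $k$. The frame $P+xy$ shows that
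$$
\lambda(H-xx'-yy'+xy)\le|P\setminus H|=\lambda-1.
$$
So $(xx',yy')$ is a target, and different pairs $(x,y)$ give different targets. \qed

\section{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparseproof}

The calculation below is a condensed form of the two first moment calculations in \cite{Johansson}.

In Bollob\'as's configuration model \cite{Bollobas}, each vertex $v$ receives $d(v)$ points, and a uniformly random perfect matching of the $2m$ points defines a multigraph on $V$. Conditioned on being simple, this multigraph is distributed as $\Gnd$. Janson \cite{Janson} proved that if $m\to\infty$ and $\sum_i d_i^2=O(m)$, then the probability of being simple is bounded away from $0$. His theorem applies here: \eqref{eq:tail} gives $d_i\le D(i)/i\le C(n/i)^{1-\alpha}$, and since $\alpha>1/2$, we have $\sum_i d_i^2\le C_1n$ for a constant $C_1$.

For $1\le u\le n$ and $0\le j\le u$, let $X_{u,j}$ count the subgraphs of $\Gnd$ with $u$ vertices, $u+j$ edges and minimum degree at least $2$. In the configuration model, such a subgraph with vertex set $U$ is determined by a set of $2(u+j)$ points that are matched among themselves. The set consists of two points from each vertex of $U$ and $2j$ further points from $U$. The number of candidate sets, summed over $U$, is at most
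$$
\sum_{|U|=u}\Bigl(\prod_{v\in U}d(v)^2\Bigr)\frac{D(u)^{2j}}{(2j)!}
\le\left(\frac{eC_1n}{u}\right)^{u}e^u\left(\frac{D(u)}u\right)^{2j},
$$
where we used $u!\ge(u/e)^u$ and $u^{2j}/(2j)!\le e^u$. With $f=u+j\le2u$, and since $m\ge2n$, a given set of $2f$ points is matched among itself with probability
$$
\prod_{i=0}^{f-1}\frac{2f-1-2i}{2m-1-2i}\le\left(\frac fm\right)^f\le\left(\frac un\right)^{u+j}.
$$
Multiply these bounds, use $D(u)/u\le C(u/n)^{\alpha-1}$, and condition on simplicity. For a constant $C_2>1$ and all large $n$ we obtain
\begin{equation}\label{eq:moment}
\E{X_{u,j}}\le C_2^u\left(\frac un\right)^{(2\alpha-1)j}.
\end{equation}

If $\Gnd$ is not $\gamma$-sparse, take a minimal subgraph with $u$ vertices, $1\le u\le\gamma n$, and at least $(1+\eta)u$ edges. By minimality it has exactly $u+\lceil\eta u\rceil$ edges and minimum degree at least $2$. By \eqref{eq:moment}, such a subgraph exists with probability at most
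$$
\sum_{1\le u\le\gamma n}\left(C_2\left(\frac un\right)^{(2\alpha-1)\eta}\right)^u.
$$
Choose $\gamma$ with $C_2\gamma^{(2\alpha-1)\eta}\le1/2$. The $u$th term is then at most $2^{-u}$ and tends to $0$ for fixed $u$, so the sum is $o(1)$.

Finally let $\ell=\ln^{1/2}n$. By \eqref{eq:moment} with $j=0$, the expected number of cycles of length at most $\ell$ is at most $\ell C_2^{\ell}=n^{o(1)}$, so whp there are at most $\sqrt n$ of them. A family of vertex-disjoint cycles contains at most $n/\ell$ longer ones. Hence whp $\nu(\Gnd)\le\sqrt n+n/\ell\le2n/\ell$. \qed

\section{Concluding remarks}

The proof needs \eqref{eq:balance} only for sets with $|A|\ge\gamma n/2$, because sparsity handles the smaller sets in Claim~\ref{cl:balanced}. It makes no use of vertices of large degree, so Theorem~\ref{thm:main} includes bounded degree sequences.

Two questions raised in \cite{Johansson} are not addressed here. The first is to decide which sequences are strongly balanced. The second is to lower the minimum degree to $k+1$. Proposition~\ref{prop:switch} does not depend on the minimum degree, but Claims~\ref{cl:balanced} and~\ref{cl:ends} do. In particular, when $k=2$, an end of degree $3$ need only supply two pivots, and our count then gives no edge surplus in $G[U]$. This is the difficulty studied by Frieze and Pittel \cite{FP}.

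\end{document}
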